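\documentclass[11pt]{article}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\title{The length of online Ramsey games with optimal degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \(q\)-color online Ramsey game, Builder draws edges one by one and
Painter colors each edge as it appears. Chen, Lin and Song showed that Builder
can force a monochromatic copy of an \(n\)-vertex \(d\)-degenerate graph
without leaving the class of \(d\)-degenerate graphs. For \(d\ge2\), their
bound on the number of rounds is at least a tower of height linear in \(n\).
We prove that a \((2q-1)\)-fold exponential of \(5n\log n\) suffices, for
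every \(d\). The proof does not use the hypergraph Ramsey theorem, which
answers a question of theirs. We also show that exponentially many rounds can
be necessary whenever \(q,d\ge2\), and doubly exponentially many whenever
\(q\ge3\) and \(d\ge4\).
\end{abstract}

\section{Introduction}

The online Ramsey game starts from infinitely many isolated vertices. In each
round Builder joins two of them, and Painter gives the new edge one of \(q\)
colors. Builder wins when a monochromatic copy of a target graph \(H\)
appears. Games of this kind go back to Beck~\cite{Beck}, to Friedgut,
Kohayakawa, R\"odl, Ruci\'nski and Tetali~\cite{FKRRT}, and to Kurek and
Ruci\'nski~\cite{KR}.

Grytczuk, Ha\l uszczak and Kierstead~\cite{GHK} asked what happens when
Builder's graph must stay in a given class. They showed that a forest can be
forced within the class of forests, and that with two colors a
\(k\)-colorable graph can be forced within the class of \(k\)-colorable
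graphs. Kierstead and Konjevod~\cite{KK} extended the second result to any
number of colors. Their paper also analyzes an auxiliary \emph{survival game},
in which vertices are discarded as play proceeds.

This paper concerns degeneracy. A graph is \emph{\(d\)-degenerate} if it has a
\emph{\(d\)-degeneracy ordering}, that is, an ordering of its vertices in which
every vertex has at most \(d\) later neighbors. Conlon, Fox and
Sudakov~\cite{CFS} proved that every \(d\)-degenerate graph can be forced
within the class of \((q(d-1)+1)\)-degenerate graphs. Recently Chen, Lin and
Song~\cite{CLS} replaced \(q(d-1)+1\) by the optimal value \(d\).

Let \(\tilde r_q(H;k)\) be the least number of rounds in which Builder can
force a monochromatic \(H\) against \(q\) colors while keeping his graph
\(k\)-degenerate. Let \(g_q(d,n)\) be the maximum of \(\tilde r_q(H;d)\) over
all \(d\)-degenerate graphs \(H\) with at most \(n\) vertices. The main theorem
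of~\cite{CLS} says that \(g_q(d,n)\) is finite.

The strategies of~\cite{CFS} and~\cite{CLS} both nest \(q(n-2)+1\) applications
of the hypergraph Ramsey theorem. For \(d\ge2\), each application costs at
least one exponential. The resulting bounds are therefore at least towers of
height linear in \(n\), even before one counts the survival game used at each
stage of~\cite{CLS}. This led to the following problem.

\begin{problem}[Chen, Lin and Song~\cite{CLS}]\label{p:cls}
Find a substantially better upper bound on \(g_q(d,n)\). Is there a proof that
does not rely on the hypergraph Ramsey theorem?
\end{problem}

Our main result gives such a proof, with a tower whose height depends on
neither \(n\) nor \(d\). Write \(\exp_0(z)=z\) and
\(\exp_{h+1}(z)=2^{\exp_h(z)}\). Logarithms are to base \(2\).

\begin{theorem}\label{thm:main}
For all \(q\ge2\), \(d\ge1\) and \(n\ge2\),
\[
 g_q(d,n)\le \exp_{2q-1}(5n\log n).
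\]
In particular, \(g_2(d,n)\le 2^{2^{n^{5n}}}\). Moreover, if \(H\) has \(n\)
vertices and treewidth at most \(d\), then
\(\tilde r_q(H;d)\le\exp_2(2q^2dn\log q)\).
\end{theorem}

In the other direction, we show that the bound cannot be polynomial for
\(d\ge2\), and that in general it cannot be a single exponential.

\begin{theorem}\label{thm:lower}
\begin{enumerate}
\item[\textup{(i)}] Let \(q,d\ge2\) and \(d\le k\le q(d-1)\). Then, for every
\(t\ge1\),
\[
 \tilde r_q(K_{d,t};k)\ge 2^{\lfloor (t-1)/(4k(k+1))\rfloor}.
\]
\item[\textup{(ii)}] For every \(d\ge4\) there is \(\varepsilon>0\) such that
\(g_q(d,n)\ge\exp_2(n^{\varepsilon})\) for all \(q\ge3\) and all sufficiently
large \(n\).
\end{enumerate}
\end{theorem}

The range of \(k\) in (i) is best possible. If \(p=q(d-1)+1\) and
\(M=q\binom pd t\), then \(K_{p,M}\) is \(p\)-degenerate, and by the pigeonhole
principle each of its \(q\)-colorings contains a monochromatic \(K_{d,t}\).
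Thus the value \(q(d-1)+1\) of Conlon, Fox and Sudakov is exactly the
degeneracy at which the length of this game drops from at least exponential to
linear in \(t\).

The strategy behind Theorem~\ref{thm:main} keeps the idea, taken
from~\cite{KK,CLS}, of placing unwanted vertices early in a degeneracy
ordering. The new point is the order in which \(H\) is built. We first add the
vertices one at a time, holding back one edge at each of them. The resulting
graph is sparse enough to be extended by an argument resembling the adversary
for online coloring of trees~\cite{Bean,GL}. We then insert the missing edges
in the reverse order. To insert one, Builder plays the game with \(q-1\) colors
on pairs for which the remaining color would supply the edge. A similar
induction on the number of colors was used by R\"odl and
Ruci\'nski~\cite{RR} for random graphs. The lower bounds rest on a halving
argument in the spirit of Irani's analysis~\cite{Irani} of online coloring of
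degenerate graphs.

\section{Proof of the main theorem}\label{sec:proof}

Fix \(d\ge1\). A graph \(G\) \emph{reduces to} a set \(U\subseteq V(G)\) if the
vertices outside \(U\) can be deleted one at a time, each having degree at
most \(d\) when it is deleted. It reduces to a subgraph \(K\) if \(K\) is
induced and \(G\) reduces to \(V(K)\). Reductions can be composed. A sequence
of deletions remains valid in a subgraph, and it remains valid when we add
vertices and edges that do not touch the deleted vertices.

Drawing an edge \(uv\) is \emph{safe} if the current graph reduces to
\(\{u,v\}\). After a safe move the graph is \(d\)-degenerate. A strategy is
\emph{safe} if all of its moves are safe.

Suppose that the current graph reduces to an independent set \(U\), so that it
forms with \(U\) a \(d\)-admissible pair in the sense of~\cite{CLS}. Then it
reduces to every subset of \(U\), and Builder can play a safe strategy on such
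a subset as a \emph{subgame}. The moves of the subgame are safe in the whole
game. If the graph of the subgame reduces to \(K\), then so does the whole
graph.

We shall repeatedly use the following \emph{pooling} procedure. Suppose that the
current graph reduces to an independent set \(X\cup U\), where \(|X|\le1\) and
\(X\cap U=\emptyset\). Split \(U\) into groups. For each group in turn, play a
subgame on that group together with \(X\). Suppose that the graph of this
subgame reduces to a graph \(K_w\), which in turn reduces to an independent
set \(X\cup\{w\}\), where \(w\) is a vertex of the group. Then the whole graph
again reduces to an independent set containing \(X\) and the unused groups, so
the next subgame can be played. At the end it reduces to the independent set
\(X\cup U'\), where the \emph{pool} \(U'\) consists of the vertices \(w\), one
from each group. The graphs \(K_w\) can be recovered later, as follows.
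\begin{quote}
\((*)\) Suppose that all further edges are drawn inside \(X\cup U'\), and that
the graph on \(X\cup U'\) reduces to a graph \(K\) containing \(X\) and some
\(w\in U'\). Then the whole graph reduces to \(K\cup K_w\).
\end{quote}
Indeed, first delete the vertices outside \(X\cup U\). Next delete the vertices
in the group of \(w\) that lie outside \(K_w\), and the vertices in all other
groups that lie outside \(U'\). Finally delete \(U'\setminus V(K)\).

Let \(F\) be a graph with two nonadjacent vertices \(x\) and \(w\). The
\emph{board} \(B_m(F;x,w)\) consists of \emph{hubs} \(y_1,\dots,y_m\) and, for
all \(a<b\), a copy of \(F\) in which \(w=y_a\) and \(x=y_b\). The copies are
otherwise disjoint. Note that the hubs form an independent set.

An \emph{\(m\)-construction} is a sequence of uncolored graphs that starts
with \(K_1\) and grows by steps of the following three kinds.
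\begin{itemize}
\item \emph{Gluing step.} Take earlier graphs \(F\) and \(F'\), where \(F\)
reduces to \(\{w\}\). Append the graph obtained from disjoint copies of \(F\)
and \(F'\) by identifying \(w\) with a vertex of \(F'\).
\item \emph{Vertex step.} Take an earlier graph \(F\) and distinct vertices
\(a_1,\dots,a_\ell\) of \(F\), where \(\ell\ge0\). Let \(F^{(j)}\) be \(F\)
together with a new vertex \(x\) joined to \(a_1,\dots,a_j\). Provided that
\(F^{(j)}\) reduces to \(\{x,a_{j+1}\}\) for all \(0\le j<\ell\), append
\(F^{(\ell)}\).
\item \emph{Edge step.} Take an earlier graph of the form \(B_m(F;x,w)\), where
\(F\) reduces to \(\{x,w\}\). Append \(F+xw\).
\end{itemize}

The first lemma turns a construction into a strategy. Builder follows the
construction in all colors at once, and Painter must let him advance in one of
them.

\begin{lemma}\label{lem:force}
Let \(q\ge2\), and suppose that Builder has a safe strategy on \(m\) vertices
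that forces a monochromatic \(H\) against \(q-1\) colors. Let
\(F_0,\dots,F_s=H\) be an \(m\)-construction in which each vertex step adds at
most \(L\) edges, and set \(\gamma=q^{qL+1}\). Then Builder has a safe strategy
on \(2^{\gamma^{qs}}\) vertices that forces a monochromatic \(H\) against
\(q\) colors.
\end{lemma}

\begin{proof}
For \(\mathbf k=(k_1,\dots,k_q)\in\{0,\dots,s\}^q\), say that Builder
\emph{achieves} \(\mathbf k\) if his graph contains a monochromatic \(H\) or,
for some \(i\), reduces to a copy of \(F_{k_i}\) whose edges all have color
\(i\). We show by induction on \(\sigma=k_1+\dots+k_q\) that he can safely
achieve \(\mathbf k\) on \(2^{\gamma^\sigma}\) vertices. The lemma is the case
\(\mathbf k=(s,\dots,s)\).

If some \(k_i=0\), no move is needed. Otherwise set
\(C=2^{\gamma^{\sigma-1}}\), so that \(C^\gamma\) vertices are available. If
Builder achieves \(\mathbf k\) in a subgame, he achieves it in the whole game
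and stops. We may therefore assume that this never happens. The induction
hypothesis then says that, for every color \(i\) and every \(j<k_i\), he can
make a subgame on \(C\) vertices reduce to a copy of \(F_j\) in color \(i\).

\smallskip
\emph{Case 1: some \(F_{k_i}\) comes from a gluing step,} applied to \(F\) and
\(F'\). Builder applies pooling with \(X=\emptyset\) to \(C\) groups of size
\(C\), obtaining in each a copy \(K_w\) of \(F\) in color \(i\). On the pool he
obtains a copy of \(F'\) in color \(i\). By \((*)\), applied at the required
vertex of \(F'\), the graph reduces to \(F_{k_i}\) in color \(i\). This uses
\(C^2\le C^\gamma\) vertices.

\smallskip
\emph{Case 2: some \(F_{k_i}=F+xw\) comes from an edge step.} Builder first
obtains \(B_m(F;x,w)\) in color \(i\). The board reduces to its hubs, and on
them he plays the given strategy for the \(q-1\) colors other than \(i\). If
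Painter never uses color \(i\), a monochromatic \(H\) appears. Otherwise
Builder stops at the first edge \(y_ay_b\) of color \(i\). Delete the vertices
outside the board, and then the non-hub vertices of all copies of \(F\) except
the one on \(y_a,y_b\). Since the last move was safe, the other hubs can now be
deleted as well. What remains is \(F+xw\) in color \(i\).

\smallskip
\emph{Case 3: every \(F_{k_i}\) comes from a vertex step.} Let
\(E_i^{(0)},\dots,E_i^{(\ell_i)}=F_{k_i}\) be the intermediate graphs of that
step. Let \(\mathbf r=(r_1,\dots,r_q)\) satisfy \(0\le r_i\le\ell_i\), and put
\(\rho=r_1+\dots+r_q\). We claim that, given a vertex \(x\) and
\(C^{q^\rho}\) further vertices, Builder can safely make the graph reduce, for
some \(i\), to a copy of \(E_i^{(r_i)}\) in color \(i\) whose new vertex is
\(x\).

We use induction on \(\rho\). If some \(r_i=0\), Builder leaves \(x\) isolated
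and obtains the earlier graph \(E_i^{(0)}-x\) in color \(i\) on the other
vertices. Otherwise set \(M=C^{q^{\rho-1}}\), and let \(U_0\) be the set of
\(M^q\) further vertices. Builder plays \(q\) stages.

In stage \(i\) he applies pooling with \(X=\{x\}\), splitting \(U_{i-1}\) into
groups of size \(M\). In each subgame he uses the claim with \(r_i\) lowered by
one. If some subgame ends with a color other than \(i\), then the claim holds
for \(\mathbf r\). Otherwise each subgame gives a copy \(K_w\) of
\(E_i^{(r_i-1)}\) in color \(i\), where \(w\) denotes the next vertex to be
joined to \(x\). By the definition of a vertex step, \(K_w\) reduces to the
independent set \(\{x,w\}\). Let \(U_i\) be the resulting pool.

The last pool \(U_q\) consists of a single vertex \(w\), and Builder safely
draws \(xw\). Let \(i\) be its color. We have \(w\in U_i\), all edges drawn
after stage \(i\) lie in \(U_i\cup\{x\}\), and the graph on this set reduces to
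the edge \(xw\). By \((*)\) for stage \(i\), the whole graph reduces to
\(K_w+xw\), which is a copy of \(E_i^{(r_i)}\) in color \(i\). This proves the
claim.

Taking \(r_i=\ell_i\) for all \(i\), Builder achieves \(\mathbf k\) on at most
\(1+C^{q^{qL}}\le C^\gamma\) vertices.
\end{proof}

The second lemma is the heart of the argument. It shows that the three kinds
of steps generate every \(d\)-degenerate graph.

\begin{lemma}\label{lem:construct}
Let \(m\ge2\). Every \(d\)-degenerate graph \(H\) on \(n\) vertices is the last
graph of an \(m\)-construction with fewer than \(m^{2n-2}\) steps, in which
each vertex step adds at most \((m-1)(d-1)\) edges.
\end{lemma}

\begin{proof}
Label the vertices \(u_1,\dots,u_n\) so that each has at most \(d\) neighbors
of smaller index, called its \emph{parents}. For every vertex that has a
parent, delete the edge to its parent of smallest index. Let \(H_k^-\) be the
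subgraph of the resulting graph induced by \(u_1,\dots,u_k\). In \(H_k^-\),
each vertex has at most \(d-1\) neighbors of smaller index.

A \emph{\(k\)-frame} is a graph \(F\) together with a specified copy of
\(H_k^-\) to which \(F\) reduces. Its \emph{completion} \(\widehat F\) is
obtained by adding new vertices \(u_{k+1},\dots,u_n\) to this copy and joining
each of them to all its parents. Clearly \(\widehat F\) reduces to \(F\).

We claim that an \(m\)-construction containing a \(k\)-frame \(F\) can be
extended to contain \(\widehat F\) in at most \(m^{2(n-k)}-1\) further steps,
with the stated bound on vertex steps. The lemma follows, since \(K_1\) is a
\(1\)-frame with completion \(H\).

The claim is trivial for \(k=n\). Assume that it holds for some \(k\ge2\), and
let \(F\) be a \((k-1)\)-frame. If \(u_k\) has no parent, one vertex step adds
an isolated vertex and produces a \(k\)-frame with the same completion, so we
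are done. Otherwise let \(a_1,\dots,a_r\) be the parents of \(u_k\) in
\emph{decreasing} order of index. For \(0\le j<r\), let \(F^{(j)}\) be \(F\)
with a new vertex \(x\) joined to \(a_1,\dots,a_j\). Then
\begin{equation}\label{eq:key}
 F^{(j)}\text{ reduces to }\{x,a_{j+1}\}.
\end{equation}
To see this, delete the vertices of \(F\) outside \(H_{k-1}^-\), and then
delete \(u_{k-1},\dots,u_1\) in this order, skipping \(a_{j+1}\). When \(u_h\)
is deleted, it has at most \(d-1\) neighbors of smaller index, and its only
other possible neighbors are \(a_{j+1}\) and \(x\). The vertex \(a_{j+1}\) is
an additional neighbor only if its index is larger than \(h\), whereas \(x\) is
a neighbor only if that index is smaller than \(h\). Hence \(u_h\) has degree
at most \(d\), which proves~\eqref{eq:key}.

Put \(E=F^{(r-1)}\) and \(w=a_r\). With \(x\) in the role of \(u_k\), the graph
\(E\) is a \(k\)-frame, and \(\widehat F=\widehat E+xw\). By~\eqref{eq:key},
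both \(E\) and \(\widehat E\) reduce to \(\{x,w\}\), and \(F\) reduces to
\(\{w\}\).

We first construct \(B_m(E;x,w)\), starting from \(B_1(E;x,w)=K_1\). Given
\(B_{b-1}(E;x,w)\), use \(b-1\) gluing steps to attach a new copy of \(F\), by
its vertex \(w\), at each hub. Then add \(y_b\) and join it to
\(a_1,\dots,a_{r-1}\) in each new copy, one copy after another. This is a valid
vertex step. Indeed, before each edge is added, we can delete the non-hub
vertices of every copy except the current one. We can then delete the hubs
other than \(y_b\) that lie outside the current copy, since they have become
isolated, and apply~\eqref{eq:key}. The step adds at most \((m-1)(d-1)\) edges
and produces \(B_b(E;x,w)\).

Next we complete the \(\binom m2\) copies of \(E\), one at a time. Every copy,
completed or not, reduces to its two hubs. The current graph therefore reduces
to any copy of \(E\) that has not yet been completed, and so it is a
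\(k\)-frame with respect to the \(H_k^-\) in that copy. The induction
hypothesis completes this copy and leaves the rest of the graph unchanged. In
this way we reach \(B_m(\widehat E;x,w)\), and one edge step gives
\(\widehat F\).

The number of steps used is at most
\[
 \binom m2+(m-1)+\binom m2\bigl(m^{2(n-k)}-1\bigr)+1
 \le\Bigl(\binom m2+m\Bigr)m^{2(n-k)}
 \le m^{2(n-k+1)}-1,
\]
because \(\binom m2+m\le m^2-1\) for \(m\ge2\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(H\) be \(d\)-degenerate with \(n\ge2\) vertices. For the first assertion
we may assume that \(d<n\). Set \(m_1=n\) and \(m_q=\exp_2(m_{q-1}^{4n})\). We
show by induction on \(q\ge1\) that Builder has a safe strategy on \(m_q\)
vertices that forces a monochromatic \(H\) against \(q\) colors.

For \(q=1\), he goes through a \(d\)-degeneracy ordering of \(H\) and joins
each vertex to its later neighbors. Every move is safe, since deleting the
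vertices already processed leaves only a star at the current vertex and
isolated vertices.

Let \(q\ge2\) and \(m=m_{q-1}\), so that \(m\ge\max\{n,q\}\). By
Lemma~\ref{lem:construct}, we may apply Lemma~\ref{lem:force} with
\(s\le m^{2n-2}\) and \(L=m^2-1\). We have
\[
 \gamma^{qs}\le q^{q^2m^{2n}}\le 2^{q^3m^{2n}}\le 2^{m^{4n}},
\]
so \(m_q\) vertices suffice. This completes the induction.

The game lasts at most \(m_q^2\le z_q\) rounds, where \(z_q=m_q^{4n}\). Since
\(2^{z_{q-1}}\ge4n+1\),
\[
 \log(2z_q)=1+4n2^{z_{q-1}}\le 2^{2z_{q-1}}.
\]
Thus \(2z_q\le\exp_2(2z_{q-1})\). Together with \(2z_1\le2^{5n\log n}\), this
gives \(z_q\le\exp_{2q-1}(5n\log n)\).

Finally, suppose that \(H\) has treewidth at most \(d\). Then \(H\) reduces to
\(\{u,v\}\) for every edge \(uv\): root a tree decomposition of width at most
\(d\) at a bag containing \(u\) and \(v\), and delete vertices from the leaves
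toward the root. Hence, adding the vertices in the reverse of a
\(d\)-degeneracy ordering, we can construct \(H\) by \(n-1\) vertex steps with
at most \(d\) edges each. Lemma~\ref{lem:force} with \(s=n-1\) and \(L=d\) now
gives
\[
 \log\tilde r_q(H;d)\le 2q^{(qd+1)q(n-1)}\le q^{2q^2dn}.\qedhere
\]
\end{proof}

\section{Proof of the lower bounds}\label{sec:lower}

Both parts of Theorem~\ref{thm:lower} use the following count. For a set \(S\)
of vertices in a \(k\)-degenerate graph, let \(S^*\) consist of \(S\) and all
vertices with at least \(k+1\) neighbors in \(S\).

\begin{lemma}\label{lem:half}
We have \(|S^*|\le(k+1)|S|\). If \(T\subseteq S\) and every vertex of \(T\) has
at least \(4k(k+1)\) neighbors in \(S^*\), then \(|T|\le|S|/2\).
\end{lemma}

\begin{proof}
Let \(e\) be the number of edges inside \(S^*\). Then
\((k+1)(|S^*|-|S|)\le e\le k|S^*|\), which gives the first assertion. The
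second follows from \(4k(k+1)|T|\le2e\le2k(k+1)|S|\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}\textup{(i)}]
When an edge is drawn, Painter considers, for each color \(i\), the \(d\)-sets
that contain one end of the edge and whose other \(d-1\) vertices are joined in
color \(i\) to the other end. The \emph{score} of \(i\) is the largest number
of common neighbors in color \(i\) that such a set currently has, or \(0\) if
there is no such set. Painter uses a color of least score.

Suppose that a monochromatic \(K_{d,t}\) appears within \(N\) rounds. In the
final graph, let \(S_r\) be the union of the \(d\)-sets having at least \(r\)
common neighbors in a single color. Put \(\mu=4k(k+1)\), and let \(r\ge1\).

Let \(D\) be a \(d\)-set with at least \(r+\mu\) common neighbors in color
\(i\). Let \(x\) be one of the last \(\mu\) vertices to become such a neighbor,
and let \(xv\) be the last edge drawn between \(x\) and \(D\). In that round
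color \(i\) had score at least \(r\), and hence so did every color \(j\). Let
\(D_j\subseteq S_r\) attain the score of \(j\). If some \(D_j\) contains \(x\),
then \(x\in S_r\). Otherwise all the sets \(D_j\) contain \(v\), and the sets
\(D_j\setminus\{v\}\) are disjoint because they are joined to \(x\) in
different colors. Then \(x\) has at least \(q(d-1)+1\ge k+1\) neighbors in
\(S_r\). In both cases \(x\in S_r^*\).

By Lemma~\ref{lem:half}, \(|S_{r+\mu}|\le|S_r|/2\). Since \(|S_1|\le2N\) and
\(|S_t|\ge2\), we obtain \(N\ge2^{\lfloor(t-1)/\mu\rfloor}\).
\end{proof}

For part (ii), Painter uses such a count twice, first in the whole graph and
then near each vertex. From now on \(k=d\ge4\).

A \emph{ledger} \(W\) assigns to each vertex \(v\) a set \(W(v)\), initially
empty. When an edge \(xc\) is drawn, Painter may \emph{submit} each of the
ordered pairs \((x,c)\) and \((c,x)\) to a ledger. Suppose that she submits
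\((x,c)\) to \(W\). A \emph{candidate of color \(i\)} is a \((d-1)\)-set \(Z\)
containing \(c\) whose other vertices are already joined to \(x\) in color
\(i\). Its \emph{load} is \(\min_{v\in Z}|W(v)|\), computed at the start of the
round. If there are candidates, the ledger chooses one of maximum load and
\emph{vetoes} its color, which Painter then does not use. Once the edge has
received a color \(i\), for each candidate \(Z\) of color \(i\) the ledger
adds \(x\) to \(W(v)\) for one vertex \(v\in Z\) attaining the load of \(Z\).

\begin{lemma}\label{lem:ledger}
There is a constant \(A=A(d)\) with the following property. If the final graph
is \(d\)-degenerate and at most \(M\) pairs are submitted to \(W\), where
\(M\ge1\), then \(|W(v)|\le A\log(2M)\) for every \(v\).
\end{lemma}

\begin{proof}
Let \(S_r\) be the set of vertices \(v\) with \(|W(v)|\ge r\) at the end, and
let \(X\) be the set of first entries of the submitted pairs. Each \(W(v)\)
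consists of neighbors of \(v\) in \(X\). Hence \(S_{d+1}\subseteq X^*\), and
\(|S_{d+1}|\le(d+1)M\).

Suppose that \(x\) enters \(W(v)\) in a round that starts with \(|W(v)|\ge r\).
The candidate responsible has load at least \(r\), and so does the candidate
chosen for the veto. These two candidates have different colors, so they share
only one vertex. Thus \(x\) has at least \(2d-3\ge d+1\) neighbors in \(S_r\),
and \(x\in S_r^*\).

Put \(\mu=4d(d+1)\). A set \(W(v)\) gains at most two elements in a round, so
every vertex of \(S_{r+\mu+1}\) has at least \(\mu\) neighbors in \(S_r^*\). By
Lemma~\ref{lem:half}, \(|S_{r+\mu+1}|\le|S_r|/2\). It follows that
\(S_{d+1+j(\mu+1)}\) is empty once \(2^j>(d+1)M\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}\textup{(ii)}]
Painter uses three colors. She keeps a global ledger \(W\), and a further
ledger \(W_c\) for each vertex \(c\). Write \(v\to a\) if \(a\) currently has
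at least \(d+1\) neighbors in \(W(v)\). Say that \(x\) is \emph{near} \(c\) if
\(c\to v\to x\) for some \(v\).

Call a vertex \(u\) \emph{stuck} if the current graph has a subgraph in which
\(u\) has positive degree and all other vertices have degree at least \(d+1\).
In every \(d\)-degeneracy ordering of the final graph, \(u\) must precede the
other vertices of this subgraph. Being near and being stuck both persist as
the game goes on. Painter evaluates them before the new edge is added, and
applies the following rules.
\begin{enumerate}
\item If an end \(u\) of the new edge is stuck, she picks an edge at \(u\) in a
subgraph showing this, and gives the new edge a different color from that edge.
\item Otherwise, she submits each of the two ordered pairs \((x,c)\) of ends to
\(W_c\) if \(x\) is near \(c\), and to \(W\) if it is not. At most two colors
are vetoed, and she uses a remaining one.
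\end{enumerate}

Suppose that the game lasts \(N\) rounds. By Lemma~\ref{lem:ledger}, every set
\(W(v)\) has size at most \(\Lambda=A\log(4N)\). By Lemma~\ref{lem:half}, for
each \(v\) there are at most \((d+1)\Lambda\) vertices \(a\) with \(v\to a\).
Hence at most \((d+1)^2\Lambda^2\) pairs are submitted to any \(W_c\), and a
second application of Lemma~\ref{lem:ledger} gives
\begin{equation}\label{eq:loglog}
 |W_c(v)|\le\lambda:=A\log\bigl(2(d+1)^2\Lambda^2\bigr)
 =O_d\bigl(\log\log(4N)\bigr)
 \qquad\text{for all }c,v.
\end{equation}

We now define the target. Let \(\ell\ge2\), and let \(J_0\) consist of \(d\)
isolated vertices. Obtain \(J_{h+1}\) from \(J_h\) by adding, for each
\(d\)-set \(D\subseteq V(J_h)\), a set of \(\ell\) new vertices joined to all
of \(D\). These are the \emph{witnesses of \(D\) in layer \(h+1\)}. The graph
\(H=J_{2d+3}\) is \(d\)-degenerate and has at most \(\ell^{A'}\) vertices, for
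some \(A'=A'(d)\). We shall show that a monochromatic \(H\) can appear only if
\(\ell<d^2(\lambda+2)\). By~\eqref{eq:loglog}, the theorem then follows on
taking \(\ell=\lfloor n^{1/A'}\rfloor\) and any positive \(\varepsilon<1/A'\).

Suppose instead that \(\ell\ge d^2(\lambda+2)\) and that the final graph
contains a red copy of \(H\). Fix a \(d\)-degeneracy ordering of the final
graph, and call a vertex \emph{pure} if all its edges to later vertices are
red. If Rule~1 produces a red edge, then the stuck end used is not pure.
Therefore
\begin{equation}\label{eq:pure}
 \text{a red edge between pure vertices is drawn before either end is stuck.}
\end{equation}

Consider the \(\ell\) witnesses of a set \(D\) in one layer. At most \(d^2\) of
them come after some vertex of \(D\). The others have exactly \(D\) as their
set of later neighbors, so they are pure. At most \(d^2\lambda\) witnesses lie
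in a set \(W_c(v)\) with \(c,v\in D\). We can thus fix \(d^2\) pure witnesses
lying in none of these sets, and we call them \emph{good}.

Suppose that \(D\) consists of pure vertices, and let \(Z\subset D\) have size
\(d-1\). Let \(y\) be a good witness of \(D\), and let \(yc\) be the last edge
drawn between \(y\) and \(Z\). By~\eqref{eq:pure}, it was colored by Rule~2,
and \(Z\) was a red candidate for \((y,c)\). Since \(y\) is good, this pair was
submitted to \(W\) rather than \(W_c\), and \(y\) was added to \(W(v)\) for
some \(v\in Z\). As \(d^2>d|Z|\), one such set \(W(v)\) receives at least
\(d+1\) of the good witnesses. We have shown the following.
\begin{enumerate}
\item[(a)] The vertex \(y\) was not near \(c\) when \(yc\) was drawn.
\item[(b)] Once all edges between \(D\) and its good witnesses in one layer
have been colored, some \(v\in Z\) satisfies \(v\to a\) for every \(a\in D\).
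\end{enumerate}

Split the \(d^2\) good witnesses in layer \(1\) into \(d\) sets of size \(d\).
For each such set \(R=\{b_1,\dots,b_d\}\), let \(z_1\) be a good witness of
\(R\) in layer \(2\). For \(1\le h\le2d\), let \(z_{h+1}\) be a good witness of
\(\{z_h\}\cup(R\setminus\{b_h\})\) in layer \(h+2\), where the index of \(b_h\)
is read modulo \(d\). The edges from the vertices \(z_h\) to the sets they
witness form a red graph on pure vertices. Its \emph{tip} \(z_{2d+1}\) has
degree \(d\), the other \(z_h\) have degree \(d+1\), and the vertices of \(R\)
have degree \(2d-1\ge d+1\). This gives \(d\) vertex-disjoint graphs
\(T_1,\dots,T_d\). Number them so that \(T_1\) is the first to be fully drawn,
say in round \(\tau\), and let \(u\) be its tip.

For \(2\le j\le d\), let \(x_jc_j\) be the last edge of \(T_j\) to be drawn,
where \(x_j\) is the witness and \(c_j\) belongs to the set it witnesses. This
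edge is drawn after round \(\tau\). By (a), applied with any \(Z\) containing
\(c_j\), the vertex \(x_j\) is not near \(c_j\) at the end of round \(\tau\).

Now let \(D\) be a \(d\)-set of vertices of \(T_1\cup\dots\cup T_d\) containing
\(u\), and let \(y\) be a good witness of \(D\) in layer \(2d+3\). After round
\(\tau\), the graph \(T_1\) shows that \(u\) is stuck. By~\eqref{eq:pure}, the
edge \(yu\) has already been drawn. Then \(T_1+yu\) shows that \(y\) is stuck
too, so all edges between \(y\) and \(D\) have already been drawn. Thus (b)
applies to every such \(D\) at the end of round \(\tau\).

Apply (b) to \(D=\{u,c_2,\dots,c_d\}\) with \(Z=D\setminus\{u\}\). It gives an
index \(j\) such that \(c_j\to a\) for all \(a\in D\). Apply (b) again to
\((D\setminus\{c_j\})\cup\{x_j\}\) with \(Z=D\setminus\{c_j\}\). It gives a
vertex \(v\in D\) with \(v\to x_j\). Hence \(c_j\to v\to x_j\), so \(x_j\) is
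near \(c_j\) at the end of round \(\tau\). This is a contradiction.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:main} answers Problem~\ref{p:cls} and shows that, for fixed
\(q\), the function \(g_q(d,n)\) is bounded by a tower of constant height. Our
results do not determine that height. For two colors and fixed \(d\ge2\) they
give
\[
 2^{\Omega(n)}\le g_2(d,n)\le\exp_3(5n\log n),
\]
and for \(q\ge3\) and fixed \(d\ge4\) the number of exponentials lies between
\(2\) and \(2q-1\).

The height in Theorem~\ref{thm:main} depends on \(q\) only through the edge
step, whose board must hold an entire game with \(q-1\) colors. Graphs of
treewidth at most \(d\) need no edge steps, and for them two exponentials
suffice for every \(q\). Is there an absolute constant \(h\) such that
\(g_q(d,n)\le\exp_h(n)\) for all fixed \(q\) and \(d\) and all sufficiently
large \(n\)?

\section*{Declaration on the use of AI}
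The results and the text of this paper were produced by an AI system. The
proofs have not been independently refereed.

\end{document}
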